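\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue},urlcolor={red}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sch}{{\mathscr S}}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\one}{{\bf 1}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Besov spaces, $\g$-radonifying operators and frames]
{Comparing vector-valued Besov norms and $\g$-radonifying norms
by means of a frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Kalton, van Neerven, Veraar and Weis
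which characterizes the type and cotype of a Banach space $E$ by embeddings
between $E$-valued Besov spaces on $\R^d$ and $\g(L^2(\R^d),E)$. Both norms
are expressed through the same sequences of vectors in $E$, to which the type
or cotype inequality is applied once. It follows that the norms of the
embeddings are comparable to the Gaussian type and cotype constants of $E$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a Banach space over the real or complex field. Every Schwartz
function $f\in\Sch(\R^d;E)$ gives rise to a bounded operator
$$ I_f:L^2(\R^d)\to E, \qquad I_f g=\int_{\R^d} f(x)g(x)\,dx.$$
This note contains a simpler proof of the following theorem of Kalton, van
Neerven, Veraar and Weis \cite[Theorem 1.1]{KNVW}, which compares the
$\g$-radonifying norm of $I_f$ with the Besov norms of $f$. Notation is
explained in the three subsections below.

\begin{theorem}\label{thm:main}
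Let $d\ge1$ and $1\le p\le 2\le q\le\infty$.
\begin{enumerate}
\item Type $p$ of $E$ is necessary and sufficient for $I:f\mapsto I_f$ to
extend to a continuous embedding
$$B_{p,p}^{(\frac1p-\frac12)d}(\R^d;E)\embed \g(L^2(\R^d),E).$$
\item Cotype $q$ of $E$ is necessary and sufficient for $I^{-1}:I_f\mapsto f$
to extend to a continuous embedding
$$\g(L^2(\R^d),E)\embed B_{q,q}^{(\frac1q-\frac12)d}(\R^d;E).$$
\end{enumerate}
In particular, either embedding holds for all $d$ as soon as it holds for one.
\end{theorem}

In \cite{KNVW} the embeddings are obtained in two stages. First a single
frequency band is estimated, by taking Fourier transforms in
$\g(L^2(\R^d),E)$, sampling on a lattice, and averaging over the translates of
the lattice. Then the bands are reassembled: the even and the odd ones are
separated, and after a randomization type or cotype is used a second time, now
in $L^2(\Om;E)$. Necessity is derived from a computation with test functions
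spread over a lacunary sequence of bands. A textbook treatment of the theorem
can be found in \cite[Chapter 14]{HNVW3}, and an elementary proof of the
embedding in (1) for an interval in \cite{NVW}.

Our observation is that the second stage disappears if all bands are sampled
at the same time. For each shift $t$ in the unit cube this produces a frame
$(h_j^t)$ of $L^2(\R^d)$, and in every Banach space $E$ the following is true
of the vectors $I_fh_j^t$:
\begin{itemize}
\item the $L^r$-mean over $t$ of their $\ell^r$-norm is equal to the norm of
$f$ in $B_{r,r}^{(\frac1r-\frac12)d}$;
\item for each $t$, the norm of their Gaussian sum agrees with the $\g$-norm
of $I_f$ up to a factor $\sqrt2$.
\end{itemize}
Type and cotype compare $\ell^r$-norms with Gaussian sums, so both embeddings
follow at once. The overlap between the bands is handled by the scalar
Plancherel theorem, and no vector-valued estimate for a single band or for a
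sum of bands is needed. Since the geometry of $E$ enters only once, the norm
of $I$ is bounded by a multiple of one type constant, instead of the product
of two obtained in \cite{KNVW}. For necessity we use translates of one
low-frequency function, on whose combinations every Besov norm is simply a
Lebesgue norm.

The idea of averaging over translates of a lattice is taken from
\cite[Lemma 2.1]{KNVW}. The functions $h_j^t$ are shifted versions of those in
the $\varphi$-transform of Frazier and Jawerth \cite{FJ}, although no
$\varphi$-transform or wavelet characterization of Besov spaces will be used.
That $\g$-norms can be computed from non-orthogonal systems is known; see
\cite[Section 2]{HNV} for Riesz bases and \cite{LP} for Parseval frames.
Testing on separated translates is also a familiar device; compare
\cite[Theorem 3.3]{KNVW} and \cite[Section 2]{SS}.

\medskip
In what follows, $(\g_j)$ stands for a countable family of independent
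standard Gaussian variables on a probability space $\Om$, real or complex
according to the scalar field.

\subsection{Type and cotype}
Denote by $T_p^\g(E)$ and $C_q^\g(E)$ the best constants, possibly infinite,
in the inequalities
\begin{equation}\label{eq:type}
\begin{aligned}
\Big\|\sum_j\g_jx_j\Big\|_{L^2(\Om;E)}&\le T_p^\g(E)\,\|(x_j)\|_{\ell^p(E)},\\
\|(x_j)\|_{\ell^q(E)}&\le C_q^\g(E)\,\Big\|\sum_j\g_jx_j\Big\|_{L^2(\Om;E)}
\end{aligned}
\end{equation}
for finite sequences in $E$. Then $E$ has \emph{type $p$} if and only if
$T_p^\g(E)<\infty$, and \emph{cotype $q$} if and only if $C_q^\g(E)<\infty$.
The equivalence with the definitions by Rademacher sums is classical
\cite{MP}, \cite[Chapter 12]{DJT}, and is used in the same way in \cite{KNVW}.

If $E$ has type $p$ and $(x_j)\in\ell^p(E)$, the Cauchy criterion shows that
$\sum_j\g_jx_j$ converges in $L^2(\Om;E)$. By taking limits, both inequalities
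in \eqref{eq:type} extend to convergent Gaussian series.

\subsection{Besov spaces}
We write $\wh g(\xi)=\int_{\R^d}g(x)e^{-ix\cdot\xi}\,dx$; the normalization of
\cite{KNVW} would change the norms below by a constant factor. Take
$\phi\in\Sch(\R^d)$ such that $\wh\phi$ is even, nonnegative and supported in
$\{\frac12\le|\xi|\le2\}$, with $\sum_{k\in\Z}\wh\phi(2^{-k}\xi)=1$ for
$\xi\ne0$. Set $\wh{\varphi_k}=\wh\phi(2^{-k}\,\cdot)$ for $k\ge1$ and
$\wh{\varphi_0}=1-\sum_{k\ge1}\wh{\varphi_k}$. Each $\varphi_k$ is
real-valued, and $\wh{\varphi_k}(\xi)=0$ for $|\xi|\ge2^{k+1}$. At any point
the numbers $\wh{\varphi_k}(\xi)$ are nonnegative and add up to $1$, and at
most two of them are nonzero. Hence
\begin{equation}\label{eq:squares}
\frac12\le\sum_{k\ge0}\wh{\varphi_k}(\xi)^2\le1,\qquad \xi\in\R^d.
\end{equation}

An element $f$ of $\Sch'(\R^d;E)$ is a continuous linear map
$\Sch(\R^d)\to E$, and $\varphi_k*f$ is the smooth function
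$x\mapsto f(\varphi_k(x-\cdot))$. For $s\in\R$ and $r,v\in[1,\infty]$,
membership of the \emph{Besov space} $B_{r,v}^s(\R^d;E)$ means finiteness of
$$\|f\|_{B_{r,v}^s(\R^d;E)}
=\Big\|\big(2^{ks}\|\varphi_k*f\|_{L^r(\R^d;E)}\big)_{k\ge0}\Big\|_{\ell^v}.$$
We use only the following standard facts \cite{Am}. Another choice of $\phi$
gives an equivalent norm, so taking $\wh\phi$ even is no restriction. The
inclusions $\Sch(\R^d;E)\subseteq B_{r,v}^s(\R^d;E)\subseteq\Sch'(\R^d;E)$ are
continuous, and the first has dense range if $r,v<\infty$.

\subsection{$\g$-Radonifying operators}
Let $(e_j)$ be an orthonormal basis of a separable Hilbert space $H$. A
bounded operator $R:H\to E$ is \emph{$\g$-radonifying} if $\sum_j\g_jRe_j$
converges in $L^2(\Om;E)$. This property and the number
$$\|R\|_\g=\Big\|\sum_j\g_jRe_j\Big\|_{L^2(\Om;E)}$$
are independent of the basis. Such operators form a Banach space $\g(H,E)$,
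and $\|R\|\le\|R\|_\g$. We need the \emph{ideal property}
\cite[Theorem 6.2]{vN}: if $R\in\g(H,E)$ and $T:K\to H$ is a bounded operator
between separable Hilbert spaces, then $RT\in\g(K,E)$ and
$\|RT\|_\g\le\|R\|_\g\|T\|$.

A bounded operator $L^2(\R^d)\to E$ is determined by its restriction to
$\Sch(\R^d)$, and we identify it with this tempered distribution. In this way
$I_f$ is identified with $f$, and we write $\|f\|_\g$ for $\|I_f\|_\g$.

\section{The embeddings on $\R^d$}

Put $Q=[0,1)^d$ and $J=\{0,1,2,\dots\}\times\Z^d$. For $t\in Q$ and
$j=(k,n)\in J$ define $h_j^t\in\Sch(\R^d)$ by
$$h_j^t(y)=2^{-kd/2}\,\varphi_k\big(2^{-k}(n+t)-y\big).$$
For a tempered distribution $f$, scalar or $E$-valued, let
$f_k(x)=2^{-kd/2}(\varphi_k*f)(2^{-k}x)$. Then, for $1\le r\le\infty$,
\begin{equation}\label{eq:samples}
f(h_{k,n}^t)=f_k(n+t),\qquad
\|f_k\|_{L^r}=2^{k(\frac1r-\frac12)d}\,\|\varphi_k*f\|_{L^r}.
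\end{equation}
The two lemmas below express the two norms in Theorem \ref{thm:main} through
these samples. Neither makes any assumption on $E$.

\begin{lemma}\label{lem:besov}
For $f\in\Sch'(\R^d;E)$ and $1\le r\le\infty$ we have, with the value $\infty$
allowed,
$$\|f\|_{B_{r,r}^{(\frac1r-\frac12)d}(\R^d;E)}
=\Big\|\,t\mapsto\big\|(f(h_j^t))_{j\in J}\big\|_{\ell^r(E)}\Big\|_{L^r(Q)}.$$
\end{lemma}

\begin{proof}
The cubes $n+Q$ tile $\R^d$. So by the first identity in \eqref{eq:samples},
the right-hand side is the $\ell^r$-norm of $(\|f_k\|_{L^r})_{k\ge0}$. By the
second identity, this is the left-hand side.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $R:L^2(\R^d)\to E$ be bounded and let $t\in Q$. Then $R$ is
$\g$-radonifying if and only if $\sum_{j\in J}\g_jRh_j^t$ converges in
$L^2(\Om;E)$, and in that case
$$\Big\|\sum_{j\in J}\g_jRh_j^t\Big\|_{L^2(\Om;E)}\le\|R\|_\g
\le\sqrt2\,\Big\|\sum_{j\in J}\g_jRh_j^t\Big\|_{L^2(\Om;E)}.$$
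\end{lemma}

\begin{proof}
For a scalar function $g\in L^2(\R^d)$ let
$Ag=(\int gh_j^t)_{j\in J}=(g_k(n+t))_{(k,n)\in J}$. Since $\wh{g_k}$ is
supported in $\{|\xi|\le2\}\subseteq[-\pi,\pi]^d$, we have
$$g_k(n+t)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}
e^{it\cdot\xi}\,\wh{g_k}(\xi)\,e^{in\cdot\xi}\,d\xi.$$
Parseval's identity on this cube and \eqref{eq:samples} give
$\sum_n|g_k(n+t)|^2=\|g_k\|_{L^2}^2=\|\varphi_k*g\|_{L^2}^2$. Summing over $k$
and using Plancherel's theorem with \eqref{eq:squares}, we find
$$\tfrac12\|g\|_{L^2}^2\le\|Ag\|_{\ell^2(J)}^2\le\|g\|_{L^2}^2.$$
Thus $\|A\|\le1$, and $A$ has a left inverse $V$ with $\|V\|\le\sqrt2$: project
orthogonally onto the closed range of $A$ and invert $A$ there.

As the $h_j^t$ are real-valued, $A^*$ maps the $j$-th unit vector of
$\ell^2(J)$ to $h_j^t$. So the series in the lemma is the one that defines
$\|RA^*\|_\g$. Since $R=(RA^*)V^*$, the ideal property shows that $R$ is
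$\g$-radonifying exactly when $RA^*$ is, and that
$\|RA^*\|_\g\le\|R\|_\g\le\sqrt2\,\|RA^*\|_\g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Sufficiency in} (1). Suppose $E$ has type $p$ and let
$f\in\Sch(\R^d;E)$. By Lemma \ref{lem:besov}, $(I_fh_j^t)_j\in\ell^p(E)$ for
almost every $t\in Q$. For such $t$, Lemma \ref{lem:gamma} and \eqref{eq:type}
show that $I_f$ is $\g$-radonifying, with
$$\|I_f\|_\g\le\sqrt2\,T_p^\g(E)\,\big\|(I_fh_j^t)_j\big\|_{\ell^p(E)}.$$
Taking the norm of $L^p(Q)$ and using Lemma \ref{lem:besov} gives
$$\|I_f\|_\g\le\sqrt2\,T_p^\g(E)\,
\|f\|_{B_{p,p}^{(\frac1p-\frac12)d}(\R^d;E)}.$$
By density, $I$ extends boundedly to the Besov space. For fixed
$g\in\Sch(\R^d)$, both sides of the identity $(If)g=f(g)$ are continuous in
$f$ for the Besov norm. The identity therefore holds for the extension, which
is consequently injective.

\smallskip
\emph{Sufficiency in} (2). Suppose $E$ has cotype $q$ and let
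$R\in\g(L^2(\R^d),E)$. By \eqref{eq:type} and Lemma \ref{lem:gamma},
$$\big\|(Rh_j^t)_j\big\|_{\ell^q(E)}\le C_q^\g(E)\,\|R\|_\g,\qquad t\in Q.$$
Taking the norm of $L^q(Q)$ and using Lemma \ref{lem:besov} gives
$$\|R\|_{B_{q,q}^{(\frac1q-\frac12)d}(\R^d;E)}\le C_q^\g(E)\,\|R\|_\g.$$
So the injective map $R\mapsto R|_{\Sch(\R^d)}$ is the required extension of
$I^{-1}$.

\smallskip
\emph{Necessity in} (1) \emph{and} (2). Fix a nonzero real-valued
$\psi\in\Sch(\R^d)$ with $\wh\psi$ supported in the unit ball, and a unit
vector $e\in\R^d$. Given $x_1,\dots,x_N\in E$ and $L>0$, put
$\psi_L=\one_{\{|y|<L/2\}}\psi$ and
$$F_L=\sum_{m=1}^N\psi(\cdot-mLe)\,x_m,\qquad
G_L=\sum_{m=1}^N\psi_L(\cdot-mLe)\,x_m.$$
On the unit ball $\wh{\varphi_0}=1$ and $\wh{\varphi_k}=0$ for $k\ge1$, so
$\|F_L\|_{B_{r,v}^s}=\|F_L\|_{L^r}$ for all $s,r,v$. The translates occurring
in $G_L$ are disjointly supported, hence orthogonal, and therefore
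$$\|G_L\|_{L^r}=\|\psi_L\|_{L^r}\|(x_m)\|_{\ell^r(E)},\qquad
\|G_L\|_\g=\|\psi_L\|_{L^2}\Big\|\sum_m\g_mx_m\Big\|_{L^2(\Om;E)}.$$
By the triangle inequality, the same two norms of $F_L-G_L$ are at most
$\|\psi-\psi_L\|_{L^r}\sum_m\|x_m\|$ and $\|\psi-\psi_L\|_{L^2}\sum_m\|x_m\|$
respectively. These tend to $0$ as $L\to\infty$, also when $r=\infty$. Hence
\begin{equation}\label{eq:limits}
\begin{aligned}
\lim_{L\to\infty}\|F_L\|_{B_{r,v}^s(\R^d;E)}
&=\|\psi\|_{L^r}\,\|(x_m)\|_{\ell^r(E)},\\
\lim_{L\to\infty}\|F_L\|_\g
&=\|\psi\|_{L^2}\,\Big\|\sum_m\g_mx_m\Big\|_{L^2(\Om;E)}.
\end{aligned}
\end{equation}
Apply the embedding in (1) to $F_L\in\Sch(\R^d;E)$ and let $L\to\infty$. This
yields the first inequality in \eqref{eq:type}, with
$T_p^\g(E)\le\|I\|\,\|\psi\|_{L^p}/\|\psi\|_{L^2}$. Applying the embedding in
(2) instead yields the second, with
$C_q^\g(E)\le\|I^{-1}\|\,\|\psi\|_{L^2}/\|\psi\|_{L^q}$.
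\end{proof}

Collecting the constants from the proof, we obtain a quantitative form of the
theorem. The upper bound for $\|I\|$ in \cite{KNVW} is $2T_p^\g(E)T_p(E)$,
where $T_p(E)$ is the Rademacher type $p$ constant.

\begin{corollary}
There are constants $c_{p,d},c_{q,d}>0$, independent of $E$, such that the
norms of the embeddings in Theorem \ref{thm:main} satisfy
$$c_{p,d}\,T_p^\g(E)\le\|I\|\le\sqrt2\,T_p^\g(E),\qquad
c_{q,d}\,C_q^\g(E)\le\|I^{-1}\|\le C_q^\g(E).$$
\end{corollary}

\begin{remark}
The limits \eqref{eq:limits} do not depend on $s$ or $v$. Thus $E$ has type
$p$ whenever $I$ is bounded on $B_{p,v}^s(\R^d;E)$ for some $s\in\R$ and
$v\in[1,\infty]$, and cotype $q$ whenever $I^{-1}$ is bounded into some
$B_{q,v}^s(\R^d;E)$.
\end{remark}

\end{document}
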